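\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Prob}[Th]{Problem}
\newtheorem{Ex}[Th]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The inhomogeneous TASEP and spontaneous sorting]
{Multiline queues, the inhomogeneous TASEP, and spontaneous sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place particles of weights $1,\ldots,n$ on a ring with $n$ sites, and let
particle $a$ pass a heavier right neighbor at rate $x_a$. This is the
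\emph{inhomogeneous TASEP} of Lam and Williams. Its steady state is a measure
on $S_n$ given by positive sums of Schubert polynomials. In this paper we
describe what a large permutation drawn from this measure looks like, and we
find a phase transition. For arbitrary rates, we give an explicit condition
under which a whole interval of weights is \emph{perfectly sorted} around the
ring with high probability. The condition is sharp when the slowest rate is
separated from the others. For independent random rates with lower edge $c$,
we determine the permuton limit. With $\rho=1/\EE[x/(x-c)]$, the particles of
weight above $\rho n$ are uniformly mixed. Those of weight below $\rho n$
split into sorted convoys with Poisson--Dirichlet sizes, and their limit is
the graph of a random exchange of infinitely many intervals. For example, the
limit is the uniform permuton if the rates are uniform on $[1,2]$, while
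almost every particle lies in a convoy if they are uniform on $[0,1]$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The multispecies \emph{totally asymmetric simple exclusion process} (TASEP)
on a ring is a meeting point of statistical mechanics and algebraic
combinatorics. Ferrari and Martin \cite{FM} described its steady state by
multiline queues. Lam \cite{L} used it to study random walks in the affine
symmetric group, and Lam and Williams \cite{LW} discovered that Schubert
polynomials appear when the hopping rates depend on the particles. Here we
use the work of Ayyer--Linusson \cite{AL}, Arita--Mallick \cite{AM} and
Aas--Sj\"ostrand \cite{AS} to find the thermodynamic limit of this
inhomogeneous model.

\begin{Def}\label{def:TASEP}
Fix positive numbers $x_1,\ldots,x_n$. The \emph{inhomogeneous TASEP} is the
Markov chain on permutations $w=(w_1,\ldots,w_n)$ in which, for each $i$
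modulo $n$ with $w_i<w_{i+1}$, the letters $w_i$ and $w_{i+1}$ are exchanged
at rate $x_{w_i}$. Throughout the paper, $w$ denotes a sample from its steady
state.
\end{Def}

The individual steady state probabilities are now well understood. A formula
for them was conjectured in \cite{AL} and proved in \cite{AM}. Cantini
\cite{C} added a second family of parameters $y_j$ to the rates. Kim and
Williams \cite{KW} showed that the probability of an evil-avoiding state
factors into double Schubert polynomials, and Defant \cite{D} recently proved
the Schubert positivity conjecture of \cite{LW} for all states. These results
do not say which of the $n!$ states one will actually see when $n$ is large.
That is the question we answer. We treat the Lam--Williams chain, in which all
$y_j$ are zero; the case of general $y_j$ remains open.

\begin{Def}
An interval of weights $[\ell,k]=\{\ell,\ell+1,\ldots,k\}$ is a \emph{convoy}
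of $w$ if the letters $k,k-1,\ldots,\ell$ occur in this cyclic order in $w$.
Other letters may lie between them. We call $\ell$ the \emph{leader}.
\end{Def}

For instance, $[2,5]$ is a convoy of $316254$. A uniformly random permutation
has $[\ell,k]$ as a convoy with probability $1/(k-\ell)!$. Our first theorem
shows that the TASEP can produce convoys of linear size, without a single
particle out of place.

\begin{Th}\label{thm:sort}
Let $1\le \ell\le k<n$, and suppose that $x_\ell<x_a$ for every
$a\in A:=[1,k]\setminus\{\ell\}$. Put
\[
 \phi_a=\frac{x_a}{x_a-x_\ell}\quad(a\in A),\qquad
 K=\sum_{a\in A}\phi_a,\qquad \Phi=\max_{a\in A}\phi_a,
\]
with $\Phi=1$ if $A$ is empty.
\begin{enumerate}
\item There is an absolute constant $C$ such that if
$K\le n-C\sqrt{n\Phi\log n}$, then $[\ell,k]$ is a convoy with probability at
least $1-1/n$.
\item Fix $\eta>0$. Suppose that $K\ge(1+\eta)n$, that $k-\ell\ge\eta n$, and
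that $1+\eta\le x_a/x_\ell\le1/\eta$ for all $a\in A$. Then the probability
that $[\ell,k]$ is a convoy tends to $0$ as $n\to\infty$.
\end{enumerate}
\end{Th}

\begin{Ex}
Let $x_1=1/2$ and let all other rates be $1$. With high probability the
lightest $n/2-O(\sqrt{n\log n})$ particles are perfectly sorted, and the
lightest $0.51n$ are not.
\end{Ex}

Our main result concerns random rates. To state it we need two definitions.

\begin{Def}\label{def:regular}
Let $\nu$ be an atomless probability measure on $(0,\infty)$, and let $c\ge0$
be the infimum of its support. We call $\nu$ \emph{regular} if it has a
H\"older continuous density $f$ on some interval $[c,c+\epsilon]$ with
$\epsilon>0$. Its \emph{critical density} is
\[
 \rho=\Bigl(\int\frac{x}{x-c}\,d\nu(x)\Bigr)^{-1}.
\]
Thus $\rho=1$ if $c=0$; $0<\rho<1$ if $c>0$ and $f(c)=0$; and $\rho=0$ if
$c>0$ and $f(c)>0$.
\end{Def}

\begin{Def}\label{def:T}
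Let $U_1,U_2,\ldots,\xi_1,\xi_2,\ldots$ be independent and uniform on
$(0,1)$. Set $\sigma_0=1$, $\sigma_j=U_1\cdots U_j$ and $C_j=[0,1-\sigma_j)$.
For $j\ge1$ define $\gamma_j:[\sigma_j,\sigma_{j-1})\to C_j$ by
\[
 \gamma_j(s)=(1-\sigma_j)\xi_j+s-\sigma_j \pmod{1-\sigma_j},
\]
and let $B_j$ be its image. The map $\kappa_j(t)=t-|B_j\cap[0,t]|$ collapses
the arc $B_j$. It restricts to a bijection $C_j\setminus B_j\to C_{j-1}$,
whose inverse we call $\iota_j$. Define $T_j:[\sigma_j,1)\to C_j$ recursively
by
\[
 T_j=\gamma_j\ \text{ on }[\sigma_j,\sigma_{j-1}),\qquad
 T_j=\iota_j\circ T_{j-1}\ \text{ on }[\sigma_{j-1},1).
\]
Each $T_j$ is a bijective piecewise translation, and
$0\le\iota_j(t)-t\le\sigma_{j-1}-\sigma_j$. So $T=\lim_jT_j$ exists on
$(0,1)$, preserves Lebesgue measure, and satisfies $0\le T-T_j\le\sigma_j$.
For $0\le\rho\le1$ we define a random probability measure on $[0,1]^2$ by
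\[
 \mu_\rho=\rho\int_0^1\delta_{(1-T(s),\,\rho s)}\,ds
          +\mathrm{Leb}\big|_{[0,1]\times[\rho,1]}.
\]
\end{Def}

\begin{Ex}
Each step inserts a new segment at a random point of the picture built so
far. If $\sigma_1=\frac12$, $\sigma_2=\frac14$, $\xi_1=0$ and
$\xi_2=\frac13$, then $T_1(s)=s-\frac12$. The value $T_2(s)$ equals $s$ on
$[\frac14,\frac12)$, equals $s-\frac12$ on $[\frac12,\frac34)$, and equals
$s-\frac14$ on $[\frac34,1)$.
\end{Ex}

We encode a permutation by the measure
$\mu_w=\frac1n\sum_i\delta_{(i/n,\,w_i/n)}$.

\begin{Th}\label{thm:main}
Let $x_1,x_2,\ldots$ be independent with a regular law $\nu$, and given the
rates, let $w\in S_n$ be drawn from the steady state. As $n\to\infty$, the
following hold.
\begin{enumerate}
\item The measure $\mu_w$ converges in distribution to $\mu_\rho$.
\item If $\rho>0$, there are integers $k_0=\rho n-o(n)$ with the following
property. Put $\ell_0=k_0+1$, and let $\ell_j$ be the index of the smallest
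of $x_1,\ldots,x_{\ell_{j-1}-1}$. For each fixed $j\ge1$, the interval
$[\ell_j,\ell_{j-1}-1]$ is a convoy with probability tending to $1$. The
ratios $\ell_j/k_0$ converge jointly in distribution to the $\sigma_j$.
\end{enumerate}
\end{Th}

The relative sizes $\sigma_{j-1}-\sigma_j$ of the convoys come from uniform
stick-breaking, so in decreasing order they have the Poisson--Dirichlet law
with parameter $1$. Table~\ref{table:1} illustrates the three regimes.

\begin{table}[h]
\centering
\begin{tabular}{|c c c|}
\hline
Law of the rates & $\rho$ & Limit\\
\hline
uniform on $[1,2]$ & $0$ & uniformly mixed\\
density $\theta(x-1)^{\theta-1}$ on $[1,2]$, $\theta>1$
  & $(\theta-1)/(2\theta-1)$ & coexistence\\
uniform on $[0,1]$, or exponential & $1$ & convoys only\\
\hline
\end{tabular}
\medskip
\caption{Examples of Theorem~\ref{thm:main}.}\label{table:1}
\end{table}

\begin{Cor}\label{cor:LDS}
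In the setting of Theorem~\ref{thm:main}, let $d(w)$ be the length of a
longest decreasing subsequence of $w$. If $\rho=0$, then $d(w)/n\to0$ in
probability. If $\rho>0$, then $d(w)/n$ is bounded away from $0$ in
probability.
\end{Cor}

\begin{Rem}
The closest earlier results concern one species of particles which carry
random rates and cannot pass each other. Evans \cite{E}, Krug--Ferrari
\cite{KF} and Benjamini--Ferrari--Landim \cite{BFL} found a condensation
transition there, at the critical density of Definition~\ref{def:regular}:
a macroscopic gap opens in front of the slowest particle. Mallick \cite{M}
analyzed the shock caused by a single impurity, and platoons led by record
slow cars go back to Newell \cite{N}. The same condensation drives our
results. What is new is its effect on the \emph{order} of the particles,
which is frozen in the disordered one-species model. In our model every pair
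can exchange places, and the convoys, their exact order and their relative
positions are all features of the steady state.
\end{Rem}

Here is an outline of the paper. Section~\ref{sec:background} collects
background. In Section~\ref{sec:parking} we view each row of a weighted
multiline queue as a parking process, and attach a martingale to it. The
martingale gives a balance law for the particles in every arc of the ring.
We apply it to condensed rows in Section~\ref{sec:condensed} and to fluid
rows in Section~\ref{sec:fluid}, proving the two halves of
Theorem~\ref{thm:sort}. Section~\ref{sec:fluid} also shows that the fluid
does not segregate by rate. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:main}. Section~\ref{sec:future} lists some open problems,
and Appendix~\ref{sec:technical} contains two estimates used along the way.

\section{Background on permutons, multiline queues and tail bounds}
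\label{sec:background}

A \emph{permuton} \cite{HKMRS} is a probability measure on $[0,1]^2$ with
uniform marginals, such as $\mu_\rho$. We give measures on $[0,1]^2$ the weak
topology, which is metrized by the bounded Lipschitz distance. An event holds
\emph{with high probability} if its probability tends to $1$. We write
$X=o_P(t)$ if $X/t\to0$ in probability.

\begin{Def}
Let $1\le k<n$. A \emph{multiline queue} is an array with rows $1,\ldots,k$
and $n$ cyclically ordered columns, in which row $r$ has $r$ \emph{balls} and
$n-r$ \emph{vacancies}. We label the balls one row at a time. In row $r$, for
$a=1,\ldots,r-1$ in turn, \emph{path $a$} starts in the column of ball $a$ of
row $r-1$. It moves weakly to the right until it reaches an unlabeled ball,
which gets the label $a$. The remaining ball gets the label $r$.

Let $p_r(a)$ be the column of ball $a$ in row $r$. Let $v_{r,a}$ be the
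number of vacancies of row $r$ which are visited by path $a$ and by no
earlier path. The \emph{weight} of the queue is
$\prod_{1\le a<r\le k}(x_r/x_a)^{v_{r,a}}$.
\end{Def}

This weight differs from the one in \cite[Section 8]{KW} by a factor that
does not depend on the queue.

\begin{Th}[\cite{AM}, conjectured in \cite{AL}]\label{thm:AM}
Consider the inhomogeneous TASEP with one particle of each weight
$1,\ldots,k$ and $n-k$ particles of weight $k+1$. Choose a multiline queue
with probability proportional to its weight. Then row $k$, read from right to
left with vacancies read as $k+1$, is distributed according to the steady
state.
\end{Th}

Because rows are read from right to left, we define the \emph{column} of
particle $a$ in $w$ to be $p(a)=n+1-w^{-1}(a)$. The rate of an exchange
depends only on the lighter particle. Hence identifying all weights above $k$
projects the chain of Definition~\ref{def:TASEP} onto the chain of
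Theorem~\ref{thm:AM}, and for each $k<n$,
\begin{equation}\label{eq:lump}
 (p(1),\ldots,p(k))\ \text{ has the same law as }\ (p_k(1),\ldots,p_k(k)).
\end{equation}
We refer to columns as \emph{sites}. An \emph{arc} is a cyclic interval of
sites, and $(y,y']$ is the arc running to the right from just after $y$ to
$y'$.

A \emph{geometric variable with mean $\phi$} takes the value $j\ge1$ with
probability $\phi^{-1}(1-\phi^{-1})^{j-1}$. When $\phi=x/(x-z)$, this is
proportional to $(z/x)^j$. We use two standard tail bounds.

First, suppose that a martingale $M$ starts at $0$ and takes at most $n$
steps, each of absolute value and conditional variance at most $\Phi$.
Freedman's inequality \cite{F} gives, for its final value and
$0\le\Delta\le n$,
\begin{equation}\label{eq:freedman}
 \PP(|M|>\Delta)\le2\exp\bigl(-\Delta^2/(3n\Phi)\bigr).
\end{equation}
Second, let $L_a$ be independent geometric variables with means
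$\phi_a\le\Phi$, where $\sum_a\phi_a\le n$. Bernstein's inequality for
subexponential variables \cite[Theorem 2.8.1]{V} gives an absolute constant
$c_0>0$ such that, for $0\le\Delta\le n$,
\begin{equation}\label{eq:bernstein}
 \PP\Bigl(\Bigl|\sum_a(L_a-\phi_a)\Bigr|>\Delta\Bigr)
 \le2\exp\bigl(-c_0\Delta^2/(n\Phi)\bigr).
\end{equation}

\section{Multiline queues and parking}\label{sec:parking}

In this section we describe how one row of a random multiline queue is
generated from the row above it. The description is a discrete form of the
caravan parking of Bertoin and Miermont \cite{BM}.

\begin{Def}
Suppose that \emph{cars} $1,\ldots,r-1$ are given starting sites $q(a)$ and
\emph{demands} $L_a\ge1$, with $\sum_aL_a<n$. Initially all sites are free.
For $a=1,\ldots,r-1$ in turn, car $a$ scans the sites $q(a),q(a)+1,\ldots$
and takes the first $L_a$ free ones. We call this set of sites its \emph{run}
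$R_a$, and we say that the car \emph{stops} at the last of them. We let $R_r$
be the set of \emph{leftover} sites, which no car takes, and put $L_r=|R_r|$.
\end{Def}

\begin{Prop}\label{prop:sampler}
A multiline queue chosen with probability proportional to its weight can be
generated row by row, as follows. To make row $r$, choose positive integers
$L_1,\ldots,L_r$ with sum $n$, independently of the earlier rows, with
probability proportional to
\begin{equation}\label{eq:law}
 L_r\prod_{a=1}^r x_a^{-L_a}.
\end{equation}
Park the cars $a<r$ from the sites $q(a)=p_{r-1}(a)$, and let $p_r(a)$ be the
site where car $a$ stops. Finally choose $p_r(r)$ uniformly from $R_r$.
\end{Prop}

\begin{proof}
Fix row $r-1$. In a choice of row $r$, call a site free if no earlier path
has visited it. Every visited ball is labeled. So the free sites visited by
path $a$ are $v_{r,a}$ vacancies followed by ball $a$, and they form the run
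of a car with demand $L_a=1+v_{r,a}$. Ball $r$ lies on a leftover site.
Conversely, any demands with sum less than $n$, together with any leftover
site, arise from exactly one choice of row $r$. The weight of this row is
\[
 \prod_{a<r}(x_r/x_a)^{L_a-1}
 =x_1\cdots x_{r-1}\,x_r^{\,n-r+1}\prod_{a\le r}x_a^{-L_a}.
\]
There are $L_r$ choices of leftover site, and the total weight does not
depend on row $r-1$. The result follows.
\end{proof}

Summing \eqref{eq:law} and multiplying over the rows recovers the product
formula for the partition function due to Aas and Sj\"ostrand \cite{AS}.
Proposition~\ref{prop:sampler} should be regarded as a probabilistic form of
their result.

\begin{Ex}
Let $n=3$ and $r=2$. The pair $(L_1,L_2)=(1,2)$ gives each of the two cyclic
orders with weight $x_1^{-1}x_2^{-2}$. The pair $(2,1)$ puts ball $2$ just to
the right of ball $1$, with weight $x_1^{-2}x_2^{-1}$. Reading from right to
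left, the states $123$ and $132$ have probabilities in the ratio
$x_1:x_1+x_2$, in agreement with \cite[Figure 1]{KW}.
\end{Ex}

\begin{Lemma}\label{lem:mono}
If one demand is increased, the new set of leftover sites is contained in the
old one.
\end{Lemma}

\begin{proof}
Suppose that the new free set is contained in the old one just before car $a$
parks. A site of the new set which is among the first $L_a$ sites of the old
set is also among the first $L_a$ sites of the new set. So the inclusion
persists, and we conclude by induction on $a$.
\end{proof}

Whether a car stops in a given arc depends on its demand. The next lemma
shows that this causes no bias.

\begin{Lemma}\label{lem:mart}
Fix the starting sites, an arc $I$ and a set $A$ of cars. Let the demands of
the cars in $A$ be independent geometric variables with means
$\phi_a\le\Phi$, and let the other demands be fixed. Halt the parking if the
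ring fills up. Then
\[
 M=\sum_{a\in A}\bigl(|R_a\cap I|-\phi_a\one[\text{car $a$ stops in }I]\bigr)
\]
satisfies \eqref{eq:freedman}.
\end{Lemma}

\begin{proof}
Reveal the demands one site at a time. Whenever a car $a\in A$ takes a site,
it stops there with probability $1/\phi_a$, whatever has happened before. If
the site lies in $I$, it contributes $1-\phi_a\one[\text{stop}]$ to $M$. This
has conditional mean $0$, absolute value at most $\Phi$ and conditional
variance $\phi_a-1$. Each site is taken at most once, so there are at most
$n$ steps.
\end{proof}

\section{Condensed rows and the proof of Theorem~\ref{thm:sort} (1)}
\label{sec:condensed}

We keep the notation of Theorem~\ref{thm:sort}. The idea is that the leader
has a large demand in every row, so that the rest of its convoy piles up
after it in order. For $\ell\le r\le k$ and an arc $I$, put
\[
 A_r=[1,r]\setminus\{\ell\},\qquad
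 W_r(I)=\sum_{a\in A_r,\ p_r(a)\in I}\phi_a .
\]

\begin{Prop}\label{prop:condensed}
There is an absolute constant $C_0$ with the following property. Let
$\Delta=C_0\sqrt{n\Phi\log n}$, and suppose that $K\le n-10\Delta$. With
probability at least $1-1/n$, the following hold for all $r\in[\ell,k]$.
\begin{enumerate}
\item The sites $p_r(\ell),p_r(\ell+1),\ldots,p_r(r)$ occur in this cyclic
order from left to right.
\item If $r>\ell$, then $\bigl||I|-W_r(I)\bigr|\le2\Delta$ for every arc
$I\subseteq(p_r(\ell),p_r(r)]$.
\item In row $\ell$, we have
$\bigl||R_\ell\cap I|-|I|+W_\ell(I)\bigr|\le\Delta$ for every arc $I$.
\end{enumerate}
\end{Prop}

\begin{proof}
The hypothesis gives $\Delta\le n/10$. Hence
$\Delta/\Phi\ge\Delta^2/(n\Phi)=C_0^2\log n$, and in particular
$\Delta\ge\Phi\ge1$.

\emph{Step 1: comparison with independent demands.} Fix $r\in[\ell,k]$ and
condition on the rows above it. Under $\QQ$, let $(L_a)_{a\in A_r}$ be
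independent geometric variables with means $\phi_a$, and let $S$ be their
sum. Substitute $L_\ell=n-S$ in \eqref{eq:law}. We see that the true law of
these demands has a density with respect to $\QQ$ proportional to
$L_r\one[S<n]$. Here $1\le L_r\le n$, and Markov's inequality gives
$\QQ(S<n)\ge1-K/n\ge1/n$. So the density is at most $n^2$.

We claim that with probability at least $1-1/n$, every row $r\in[\ell,k]$ and
every arc $I$ satisfy
\begin{align}
 \Bigl|\sum_{a\in A_r,\ a<r}\bigl(|R_a\cap I|-\phi_a\one[p_r(a)\in I]\bigr)
 \Bigr|&\le\Delta,\label{eq:g1}\\
 \Bigl|\sum_{a\in A_r,\ a<r,\ p_{r-1}(a)\in I}(L_a-\phi_a)\Bigr|
 &\le\Delta,\label{eq:g2}\\
 L_r&\le\Delta\quad\text{if }r>\ell.\label{eq:g3}
\end{align}
For \eqref{eq:g1}, apply Lemma~\ref{lem:mart} separately for each of the at
most $n$ values of $L_\ell$. For \eqref{eq:g2}, apply \eqref{eq:bernstein}.
For \eqref{eq:g3}, use $\QQ(L_r>\Delta)\le e^{1-\Delta/\Phi}$. Each bound is
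$O(n^{-c_1C_0^2})$ for an absolute constant $c_1>0$. The density and the
union over rows, arcs and values of $L_\ell$ cost a factor of at most $n^6$.
This proves the claim when $C_0$ is large. We assume
\eqref{eq:g1}--\eqref{eq:g3} from now on.

\emph{Step 2: balance.} The sets $R_1,\ldots,R_r$ partition the ring, so (3)
is \eqref{eq:g1} for $r=\ell$. Let $r>\ell$. The arc scanned by car $\ell$
contains $R_\ell$ and ends at $p_r(\ell)$. All its sites are taken, so it
does not contain $p_r(r)$. Therefore $R_\ell$ is disjoint from
$(p_r(\ell),p_r(r)]$, and for $I$ as in (2) we have
$|I|=\sum_{a\in A_r}|R_a\cap I|$. Now (2) follows from \eqref{eq:g1}, because
$|R_r\cap I|$ and $\phi_r$ both lie in $[0,\Delta]$. We also note that
\eqref{eq:g2} for the whole ring and \eqref{eq:g3} give
\begin{equation}\label{eq:lead}
 L_\ell\ge n-K-2\Delta\ge8\Delta .
\end{equation}

\emph{Step 3: sorting.} We prove (1) by induction on $r$. It is trivial for
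$r=\ell$. Let $r>\ell$, write $q=p_{r-1}$, and number the sites
$0,\ldots,n-1$ starting from $q(\ell)$. By induction,
$0=q(\ell)<q(\ell+1)<\cdots<q(r-1)$.

We show, for $b=\ell,\ldots,r-1$, that no site $y<q(b)$ is free when car $b$
starts. This is vacuous for $b=\ell$. Suppose that $b>\ell$ and that such a
site $y$ is free. Every car $a$ with $q(a)\le y$ has $a<b$, so it has already
parked. It did not reach $y$, so its run lies in $[0,y)$. Using
\eqref{eq:lead}, \eqref{eq:g2}, and (2) for row $r-1$, we obtain
\[
 y\ \ge\ L_\ell+\sum_{a:\ q(a)\in(0,y]}L_a
  \ \ge\ 8\Delta+W_{r-1}\bigl((0,y]\bigr)-\Delta\ \ge\ y+5\Delta,
\]
a contradiction.

Thus each of the cars $\ell,\ldots,r-1$ takes the lowest-numbered sites that
are still free. They stop in increasing order, and all leftover sites come
after $p_r(r-1)$. This proves (1) for row $r$.
\end{proof}

Theorem~\ref{thm:sort} (1) follows, with $C=10C_0$, from part (1) for $r=k$
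and \eqref{eq:lump}.

\section{Fluid rows and the proof of Theorem~\ref{thm:sort} (2)}
\label{sec:fluid}

\subsection{The balance law}

For $2\le k<n$, let $z_k\in(0,\min_{a<k}x_a)$ be the unique solution of
\begin{equation}\label{eq:zk}
 \sum_{a<k}\frac{x_a}{x_a-z_k}=n .
\end{equation}

\begin{Def}
Let $k$ and the rates depend on $n$. We say that row $k$ is \emph{fluid} if
there is a constant $\epsilon>0$ such that, for all large $n$, we have
$k\le(1-\epsilon)n$ and $z_k\le(1-\epsilon)x_a$ for every $a\le k$.
\end{Def}

Consider a fluid row $k$. In this section we write $\phi_a=x_a/(x_a-z_k)$, so
that $\phi_a\le1/\epsilon$. Under $\QQ$, let $L_1,\ldots,L_{k-1}$ be
independent geometric variables with means $\phi_a$. Their sum $S$ has mean
$n$. Its variance $V=\sum_{a<k}\phi_a(\phi_a-1)$ lies between $\epsilon n$
and $n/\epsilon$. By the local limit theorem (Lemma~\ref{lem:LLT}), for each
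fixed $r$,
\begin{equation}\label{eq:LLT}
 \QQ(S=n-r)\sim\max_t\QQ(S=t)\sim(2\pi V)^{-1/2}.
\end{equation}
By \eqref{eq:law}, the probability that $L_k=r$ is proportional to
$r(z_k/x_k)^{r-1}\QQ(S=n-r)$. Hence
\begin{equation}\label{eq:tight}
 \PP(L_k=r)\le2r(1-\epsilon)^{r-1}\qquad\text{for all $r$, when $n$ is large.}
\end{equation}
Given $L_k=r$, the demands have the law $\QQ_r=\QQ(\,\cdot\mid S=n-r)$. For
fixed $r$, its density with respect to $\QQ$ is $O(\sqrt n)$.

\begin{Prop}\label{prop:balance}
In a fluid row $k$,
\[
 \max_I\ \Bigl|\sum_{a\le k,\ p_k(a)\in I}\frac{x_a}{x_a-z_k}-|I|\Bigr|=o_P(n),
\]
where the maximum is over all arcs. The same holds with $p$ in place of
$p_k$.
\end{Prop}

\begin{proof}
By \eqref{eq:tight} it suffices to work under $\QQ_r$ for fixed $r$. Then the
runs of the cars cover all but $r$ sites. Apply Lemma~\ref{lem:mart} with
$\Delta=n^{2/3}$ to each arc. The last sentence follows from
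\eqref{eq:lump}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sort} (2)]
Scale the rates so that $x_\ell=1$, and put $\delta=\eta^2/16$. Let
$r\in[k-2\delta n,k-\delta n]$. Then $r>\ell$. Each term of $K$ is at most
$2/\eta$, so for large $n$ the function $\sum_{a<r,\,a\ne\ell}x_a/(x_a-z)$ is
at least $(1+\eta/2)n$ at $z=1$. It is at most $n$ at $z=z_r$, and its
derivative on $[0,1]$ is $O(n)$. Thus $z_r$ is bounded away from $1$, and row
$r$ is fluid.

Choose three such rows $r_0<r_1<r_2$, at distances at least $\delta n/3$. If
$[\ell,k]$ is a convoy, then the particles of $(r_0,r_1]$ and those of
$(r_1,r_2]$ lie in two disjoint arcs. So one of these intervals, say
$(r,r']$, has no particle in some arc $I$ with $|I|\ge n/2$. On this event,
Proposition~\ref{prop:balance} for rows $r$ and $r'$ gives
\begin{equation}\label{eq:two}
 \sum_{a\le r,\ p(a)\in I}\frac{x_a}{x_a-z_r}=|I|+o_P(n),\qquad
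 \sum_{a\le r,\ p(a)\in I}\frac{x_a}{x_a-z_{r'}}=|I|+o_P(n).
\end{equation}
By \eqref{eq:zk}, the function $\sum_{a<r}x_a/(x_a-z)$ increases by at least
$r'-r$ as $z$ goes from $z_{r'}$ to $z_r$. Its derivative there is $O(n)$, so
$z_r-z_{r'}\ge c_2$ for a constant $c_2>0$. Each term of the first sum in
\eqref{eq:two} is then at least $1+c_2\eta$ times the corresponding term of
the second. So the probability of the event tends to $0$.
\end{proof}

\subsection{The fluid does not segregate by rate}

The balance law controls a weighted count of particles. It would allow slow
particles to gather on one side of the ring and fast ones on the other. We
now exclude this for the random rates of Theorem~\ref{thm:main}.

Suppose that $\rho<1$, so that $c>0$. For $s\in(\rho,1)$, the function
$s\int x/(x-z)\,d\nu(x)$ increases continuously from $s<1$ to $s/\rho>1$ as
$z$ goes from $0$ to $c$, where $s/0=\infty$. Let $z(s)\in(0,c)$ be the point
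at which it equals $1$. By the law of large numbers, almost surely
$z_k\to z(s)$ whenever $k/n\to s$. In particular such a row is fluid.

\begin{Lemma}\label{lem:cluster}
For almost every sequence of rates, the following holds. If
$k/n\to s\in(\rho,1)$ and $r$ is fixed, then given $L_k=r$, the largest
cyclic distance between two leftover sites of row $k$ is $o_P(n)$.
\end{Lemma}

\begin{proof}
Fix $M\ge4$, and cut $[1,n]$ into consecutive arcs $J_1,\ldots,J_M$ of nearly
equal lengths. By Proposition~\ref{prop:balance} for row $k-1$, with high
probability at least $c_3n$ cars start in each $J_i$, for a constant
$c_3>0$. There is a constant $X$ such that at most $c_3n/2$ cars have rate
above $X$. The demands of the other cars have variances bounded away from
$0$. We condition on such a row $k-1$.

Let $D(I)$ be the total demand of the cars starting in $I$. By
Lemma~\ref{lem:LLT},
\begin{equation}\label{eq:anti}
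 \max_t\QQ\bigl(D(J_i)=t\bigr)=O(n^{-1/2})\qquad(1\le i\le M).
\end{equation}
Put $H(y)=D([1,y])-y$ for $1\le y\le n$. Suppose that $S=n-r$, and extend $H$
by the rule $H(y+n)=H(y)-r$. If $y$ is a leftover site and $y-n\le y'<y$,
then the cars starting in $(y',y]$ park in $(y',y)$, so $H(y)<H(y')$. It
follows that every leftover site $y\in[1,n]$ satisfies
$H(y)\le\min_{[1,n]}H+r$.

Let $i<i'$ be such that $J_i$ and $J_{i'}$ are not cyclically adjacent. If
both contain leftover sites, then
\begin{equation}\label{eq:tie}
 \bigl|\min_{J_{i'}}H-\min_{J_i}H\bigr|\le r\qquad\text{and}\qquad S=n-r.
\end{equation}
Under $\QQ$, condition on the demands of all cars that start outside
$J_{i+1}\cup J_{i'+1}$, with indices modulo $M$. The difference of minima is
then $D(J_{i+1})$ plus a constant, and $S$ is $D(J_{i+1})+D(J_{i'+1})$ plus a
constant. So \eqref{eq:tie} allows at most $2r+1$ values for this pair of
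independent variables. By \eqref{eq:anti} its probability is $O(1/n)$ under
$\QQ$, and therefore $O(n^{-1/2})$ under $\QQ_r$. Since $M$ was arbitrary,
the lemma follows.
\end{proof}

\begin{Prop}\label{prop:noseg}
Let $g$ be a bounded measurable function with $\int g\,d\nu=0$, and let $h$
be a continuous function of period $1$. For every $s\in(\rho,1)$,
\[
 \sum_{\rho n<a\le sn}g(x_a)\,h\bigl(p(a)/n\bigr)=o_P(n).
\]
\end{Prop}

\begin{proof}
We bound the second moment. By dominated convergence, it is enough to show
that
\begin{equation}\label{eq:cov}
 \EE\bigl[g(x_a)g(x_b)\,h(p(a)/n)\,h(p(b)/n)\bigr]\to0
\end{equation}
when $a/n\to s'$ and $b/n\to s''$, with $\rho<s'<s''<1$. By \eqref{eq:lump}
we may work in row $b$. For given rates, put
\[
 \Gamma_r=\EE\bigl[h(p_b(a)/n)\,h(p_b(b)/n)\bigm|L_b=r\bigr].
\]
By Proposition~\ref{prop:sampler}, $\Gamma_r$ depends only on
$x_1,\ldots,x_{b-1}$. We claim that $\Gamma_{r+1}-\Gamma_r\to0$ for each
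fixed $r$ and almost every sequence of rates.

Let $\lambda_i=z_b/x_i$ and $\Lambda=\sum_{a<i<b}\lambda_i$, which has order
$n$. Draw demands from $\QQ_{r+1}$, choose a car $i\in(a,b)$ with probability
$\lambda_i/\Lambda$, and increase its demand by $1$. The law of the result
has density
\[
 \frac{\#\{i\in(a,b):L_i\ge2\}}{\Lambda}\cdot
 \frac{\QQ(S=n-r)}{\QQ(S=n-r-1)}
\]
with respect to $\QQ_r$. The second factor tends to $1$ by \eqref{eq:LLT}.
Under $\QQ$, the first numerator is a sum of independent indicators with
total mean $\Lambda$. Its relative deviations have exponentially small
probability by Hoeffding's inequality, so the first factor tends to $1$ in
$\QQ_r$-probability. Hence the modified demands are at total variation
distance $o(1)$ from $\QQ_r$.

The modification does not move car $a$, which parks before car $i$. By
Lemma~\ref{lem:mono}, it only removes a leftover site. So by
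Lemma~\ref{lem:cluster}, a leftover site chosen before the modification and
one chosen after it are at distance $o_P(n)$. This proves the claim.

By the claim and \eqref{eq:tight}, the conditional expectation of
$h(p(a)/n)h(p(b)/n)$ given the rates is $\Gamma_1+o(1)$ almost surely. But
$\EE[g(x_a)g(x_b)\Gamma_1]=0$, since $g(x_b)$ has mean $0$ and is independent
of the other two factors. This gives \eqref{eq:cov}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The convoys}

Assume that $\rho>0$. Put $\phi_a^*=x_a/(x_a-c)$, which has mean $1/\rho$.
The law of large numbers gives
\begin{equation}\label{eq:LLN}
 \max_{b\le n}\Bigl|\sum_{a\le b}\phi^*_a-\frac b\rho\Bigr|=o_P(n).
\end{equation}
By a diagonal argument we can choose $\epsilon_n\to0$, with
$\epsilon_n\ge1/\log n$, so slowly that the errors in \eqref{eq:LLN} and in
Lemma~\ref{lem:rates} (2) are $o_P(\epsilon_nn)$, the latter for every fixed
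$r$. Set $k_0=\lfloor(1-\epsilon_n)\rho n\rfloor$, and define the $\ell_j$ as
in the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)]
The relative order of the rates is uniformly random. So given
$\ell_1,\ldots,\ell_{j-1}$, the index $\ell_j$ is uniform on
$[1,\ell_{j-1}-1]$. This gives the joint convergence of the ratios
$\ell_j/k_0$.

Fix $j$. For small $\epsilon$, we have $\ell_j\ge\epsilon n$ with probability
close to $1$, and then $x_{\ell_j}\le\min_{a\le\epsilon n}x_a$. Hence the
rank of $x_{\ell_j}$ among $x_1,\ldots,x_n$ is bounded in probability, and we
may apply Lemma~\ref{lem:rates} with $m=x_{\ell_j}$. Use the notation of
Theorem~\ref{thm:sort} with $\ell=\ell_j$ and $k=\ell_{j-1}-1$. With high
probability $\Phi\le2n^{1-\delta}$, and moreover
\begin{equation}\label{eq:phistar}
 \sum_{a\in A}|\phi_a-\phi_a^*|=o_P(\epsilon_nn).
\end{equation}
Together with \eqref{eq:LLN}, this shows that $K\le(1-\epsilon_n/2)n$ with
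high probability. Since $\sqrt{n\Phi\log n}=o_P(\epsilon_nn)$,
Theorem~\ref{thm:sort} (1) applies.
\end{proof}

We next locate the convoys. The proof above shows that
Proposition~\ref{prop:condensed} applies to each of them, with
$\Delta=o_P(n)$. By \eqref{eq:phistar} we may use the weights $\phi_a^*$ in
its conclusions.

Fix $N$. For $1\le j\le N$ and $0\le y\le n$, define
\[
 \chi_j(y)=\frac1n\Bigl(y-\sum_{a<\ell_j,\ p(a)\le y}\phi_a^*\Bigr).
\]
This measures the room in $[1,y]$ which is left by the particles lighter than
$\ell_j$. Put
\[
 \hat\sigma_0=1,\qquad \hat\sigma_j=\frac{\ell_j}{k_0},\qquad
 \hat\xi_j=\frac{\chi_j(p(\ell_j))}{1-\hat\sigma_j}.
\]
Let $\hat\gamma_j,\hat B_j,\hat\kappa_j,\hat T_j$ be built from these numbers
as in Definition~\ref{def:T}. They are defined with high probability. We
write $X\approx Y$ if $X-Y=o_P(1)$, uniformly in the sites and particles
involved.

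\begin{Prop}\label{prop:locate}
The vector $(\hat\sigma_j,\hat\xi_j)_{j\le N}$ converges in distribution to
$(\sigma_j,\xi_j)_{j\le N}$. Moreover $\chi_N(p(b))\approx\hat T_N(b/k_0)$
for all but $o_P(n)$ of the particles $b\in[\ell_N,k_0]$.
\end{Prop}

\begin{proof}
\emph{Step 1: the leaders.} Write $\ell=\ell_j$. Given the rates,
\eqref{eq:lump} lets us realize $p(1),\ldots,p(\ell)$ as row $\ell$ of a
multiline queue. Proposition~\ref{prop:condensed} (3) then gives
\begin{equation}\label{eq:room}
 \chi_j(y)\approx\tfrac1n\bigl|R_\ell\cap[1,y]\bigr| .
\end{equation}
So $\chi_j$ is uniformly close to a nondecreasing function. By
\eqref{eq:LLN}, $\chi_j(n)\approx1-\hat\sigma_j$.

Given the rates, the columns of the particles $a<\ell$, and the set $R_\ell$,
the site $p(\ell)$ is uniform in $R_\ell$. By \eqref{eq:room}, $\hat\xi_j$
is therefore within $o_P(1)$ of a uniform variable which is independent of
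the rates and of these columns. All the $\hat\sigma_i$, and the $\hat\xi_i$
with $i>j$, are functions of the rates and these columns. The first assertion
follows by descending induction on $j$.

\emph{Step 2: the followers.} Let $b\in[\ell_j,\ell_{j-1}-1]$ and
$I=(p(\ell_j),p(b)]$. As the convoy is sorted, its members in $I$ are exactly
$\ell_j+1,\ldots,b$. Proposition~\ref{prop:condensed} (2), \eqref{eq:lump}
and \eqref{eq:LLN} give
\[
 \frac1n\Bigl(|I|-\sum_{a<\ell_j,\ p(a)\in I}\phi^*_a\Bigr)
 \approx\frac1n\sum_{\ell_j<a\le b}\phi_a^*
 \approx\frac b{k_0}-\hat\sigma_j .
\]
The left side equals $\chi_j(p(b))-\chi_j(p(\ell_j))$, plus $\chi_j(n)$ if
$I$ wraps around. Therefore
\begin{equation}\label{eq:follow}
 \chi_j(p(b))\approx\hat\gamma_j(b/k_0),
\end{equation}
except for $o_P(n)$ particles $b$, for which the right side is near an end of
$[0,1-\hat\sigma_j]$.

\emph{Step 3: comparing the coordinates.} For $j\ge2$ we have
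\[
 \chi_{j-1}(y)=\chi_j(y)-\frac1n\sum_{\ell_j\le b<\ell_{j-1},\ p(b)\le y}
 \phi_b^* .
\]
By \eqref{eq:room} and \eqref{eq:follow}, there is a $\zeta=o_P(1)$ such
that, for unexceptional $b$, the condition $p(b)\le y$ holds if
$\hat\gamma_j(b/k_0)<\chi_j(y)-\zeta$ and fails if
$\hat\gamma_j(b/k_0)>\chi_j(y)+\zeta$. Each of these sets of $b$ consists of
a bounded number of intervals, and so does the exceptional set. Thus
\eqref{eq:LLN} gives
\[
 \chi_{j-1}(y)\approx\chi_j(y)-\bigl|\hat B_j\cap[0,\chi_j(y)]\bigr|
 =\hat\kappa_j(\chi_j(y)).
\]
The maps $\hat\kappa_j$ are $1$-Lipschitz. So for all but $o_P(n)$ members
$b$ of the $j$th convoy,
\[
 \hat\kappa_{j+1}\circ\cdots\circ\hat\kappa_N\bigl(\chi_N(p(b))\bigr)
 \approx\hat\gamma_j(b/k_0).
\]
The composite is continuous, is constant on at most $2N$ intervals, and has
slope $1$ elsewhere. Discard the $o_P(n)$ particles for which the right side
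is close to one of these constant values. For the others we can invert the
composite, and we obtain $\chi_N(p(b))\approx\hat T_N(b/k_0)$.
\end{proof}

\begin{Cor}\label{cor:lower}
The measure $\frac1n\sum_{b\le\rho n}\delta_{(p(b)/n,\,b/n)}$ converges in
distribution to $\rho\int_0^1\delta_{(T(s),\,\rho s)}\,ds$. For $g$ and $h$
as in Proposition~\ref{prop:noseg}, we also have
\[
 \sum_{b\le\rho n}g(x_b)\,h\bigl(p(b)/n\bigr)=o_P(n).
\]
\end{Cor}

\begin{proof}
By \eqref{eq:LLN}, $0\le y/n-\chi_N(y)\le\hat\sigma_N+o_P(1)$. So by
Proposition~\ref{prop:locate}, the bounded Lipschitz distance from our
measure to
\[
 \rho\int_{\hat\sigma_N}^1\delta_{(\hat T_N(s),\,\rho s)}\,ds
\]
is $O(\hat\sigma_N)+o_P(1)$. The last measure is an almost everywhere
continuous function of $(\hat\sigma_j,\hat\xi_j)_{j\le N}$. It therefore
converges in distribution to the same expression without hats, which is
within $O(\sigma_N)$ of the claimed limit. Now let $N\to\infty$.

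For the second assertion, note that
$\max_{b\le n}|\sum_{a\le b}g(x_a)|=o_P(n)$. The map $\hat T_N$ is a
translation on each of $O(N)$ intervals. Approximating $h\circ\hat T_N$ by
step functions, we get
$\sum_{\ell_N\le b<k_0}g(x_b)h(\hat T_N(b/k_0))=o_P(n)$. Since $h$ is
uniformly continuous, we again conclude by letting $N\to\infty$.
\end{proof}

\subsection{The fluid}

\begin{proof}[Proof of Theorem~\ref{thm:main} (1)]
Particle $a$ contributes the point $(1-p(a)/n+1/n,\,a/n)$ to $\mu_w$. If
$\rho>0$, Corollary~\ref{cor:lower} shows that the particles $a\le\rho n$
produce the first term of $\mu_\rho$. It remains to treat the other particles
when $\rho<1$.

Fix $s\in(\rho,1)$ and a continuous function $h$ of period $1$.
Proposition~\ref{prop:balance} for row $\lfloor sn\rfloor$ gives
\[
 \frac1n\sum_{a\le sn}\frac{x_a}{x_a-z(s)}\,h\bigl(p(a)/n\bigr)
 \longrightarrow\int_0^1h
\]
in probability. The function $g(x)=x/(x-z(s))-1/s$ is bounded on
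$[c,\infty)$ and has mean $0$. By Proposition~\ref{prop:noseg}, and
Corollary~\ref{cor:lower} if $\rho>0$, we may replace each factor
$x_a/(x_a-z(s))$ by $1/s$. Thus
\[
 \frac1n\sum_{a\le sn}h\bigl(p(a)/n\bigr)\longrightarrow s\int_0^1h
\]
in probability. Subtract this statement for two values of $s$. It follows
that the part of $\mu_w$ coming from the particles $a>\rho n$ converges in
probability to Lebesgue measure on $[0,1]\times[\rho,1]$. This limit is
deterministic, so the two parts converge jointly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LDS}]
Let $\rho=0$, and cut the unit square into an $M\times M$ grid. Each cell
holds $n/M^2+o_P(n)$ points of $\mu_w$, and a decreasing subsequence meets
fewer than $2M$ cells. Since $M$ is arbitrary, $d(w)=o_P(n)$.

Let $\rho>0$. A convoy is a union of two decreasing subsequences, so with
high probability $d(w)\ge(k_0-\ell_1)/2$. After division by $n$, this bound
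converges in distribution to $\rho(1-U_1)/2$, which is positive.
\end{proof}

\section{Future questions}\label{sec:future}

Our proofs rest on the projection \eqref{eq:lump}, which fails once the rate
of an exchange depends on both particles.

\begin{Prob}
Find the permuton limit for the rates $x_a-y_{n+1-b}$ of \cite{C,KW}. Does
disorder in the $y_j$ produce a second band of convoys among the heaviest
particles?
\end{Prob}

Independence of the rates is essential in our proof of
Proposition~\ref{prop:noseg}.

\begin{Prob}
Suppose that the rates are deterministic and that row $\lfloor sn\rfloor$ is
fluid for every $s\in(0,1)$. Must $\mu_w$ converge to the uniform permuton?
\end{Prob}

\begin{Prob}
Describe how a convoy dissolves in the window $K=n+O(\sqrt n)$ of
Theorem~\ref{thm:sort}, when $\Phi$ is bounded.
\end{Prob}

\appendix
\section{Technical results for the proof of Theorem~\ref{thm:main}}
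\label{sec:technical}

The first lemma is a standard local limit theorem.

\begin{Lemma}\label{lem:LLT}
Let $S$ be a sum of independent geometric variables whose means are at most a
fixed constant, and suppose that its variance $V$ tends to infinity. Then
\[
 \max_{t\in\mathbb Z}\
 \Bigl|\sqrt{2\pi V}\,\PP(S=t)-e^{-(t-\EE S)^2/2V}\Bigr|\to0 .
\]
\end{Lemma}

\begin{proof}
A summand of variance $v$ has third absolute central moment $O(v)$, so
Lyapunov's central limit theorem applies. Its characteristic function has
squared modulus $(1+2v(1-\cos\theta))^{-1}$. As $v$ is bounded, this is at
most $e^{-c_4v\theta^2}$ for $|\theta|\le\pi$, with a constant $c_4>0$. The
result follows from Fourier inversion and dominated convergence.
\end{proof}

The second lemma says that the slowest rates are well separated.

\begin{Lemma}\label{lem:rates}
Let $\nu$ be regular with $\rho>0$. There is a $\delta>0$ with the following
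property. Fix $r$, and let $m$ be the $r$th smallest of $n$ independent
samples $x_1,\ldots,x_n$ from $\nu$. Then:
\begin{enumerate}
\item with high probability, $x_a/(x_a-m)\le2n^{1-\delta}$ whenever $x_a>m$;
\item $\displaystyle\sum_{a:\ x_a>m}
 \Bigl|\frac{x_a}{x_a-m}-\frac{x_a}{x_a-c}\Bigr|=o_P(n)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $|f(x)-f(x')|\le H|x-x'|^\alpha$ near $c$, where $0<\alpha\le1$,
and let $F$ be the distribution function of $\nu$. Then $m\to c$ in
probability. With high probability $F(m)\le(\log n)/n$ and $m\ge n^{-2}$.

If $f(c)=0$, then $f(m)\le H(m-c)^\alpha$. So $f\ge f(m)/2$ on a subinterval
of $[c,m]$ of length $(f(m)/2H)^{1/\alpha}$, and
$f(m)=O(F(m)^{\alpha/(1+\alpha)})$. If $f(c)>0$, then $c=0$ because $\rho>0$,
and $m=O(F(m))$. In both cases, with high probability,
\begin{equation}\label{eq:mf}
 m f(m)\le n^{-\alpha/3}.
\end{equation}

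Given $m$, the samples above $m$ are independent, and their common law is at
most $2\nu$. Put $\delta=\alpha/4$ and $t=mn^{\delta-1}$. The expected number
of samples in $(m,m+t)$ is at most
\[
 2nt\bigl(f(m)+Ht^\alpha\bigr)=2n^\delta\bigl(mf(m)+Hmt^\alpha\bigr),
\]
which tends to $0$ by \eqref{eq:mf}. If there are none, then
$x_a/(x_a-m)\le1+m/t$ for all $x_a>m$. This proves (1).

The terms in (2) equal $m/(x_a-m)-c/(x_a-c)\ge0$. Fix a small $\eta>0$. The
terms with $x_a>m+\eta$ tend to $0$ uniformly as $m\to c$. The terms with
$m+t\le x_a\le m+\eta$ have a sum whose conditional expectation is at most
\[
 2nm\int_t^\eta\frac{f(m)+Hv^\alpha}{v}\,dv
 \le2n\Bigl(mf(m)\log\frac1t+\frac{Hm\eta^\alpha}{\alpha}\Bigr).
\]
Since $t\ge n^{-3}$, this is $o(n)+O(\eta^\alpha n)$ by \eqref{eq:mf}.
Letting $\eta\to0$ proves (2).
\end{proof}

\begin{thebibliography}{HKMRS}

\bibitem[AS]{AS} E.~Aas and J.~Sj\"ostrand, \emph{A product formula for the
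TASEP on a ring}, Random Structures Algorithms \textbf{48} (2016).

\bibitem[AM]{AM} C.~Arita and K.~Mallick, \emph{Matrix product solution of an
inhomogeneous multi-species TASEP}, J. Phys. A \textbf{46} (2013).

\bibitem[AL]{AL} A.~Ayyer and S.~Linusson, \emph{An inhomogeneous
multispecies TASEP on a ring}, Adv. in Appl. Math. \textbf{57} (2014).

\bibitem[BFL]{BFL} I.~Benjamini, P.~A.~Ferrari and C.~Landim,
\emph{Asymmetric conservative processes with random rates}, Stochastic
Process. Appl. \textbf{61} (1996).

\bibitem[BM]{BM} J.~Bertoin and G.~Miermont, \emph{Asymptotics in Knuth's
parking problem for caravans}, Random Structures Algorithms \textbf{29}
(2006).

\bibitem[C]{C} L.~Cantini, \emph{Inhomogenous multispecies TASEP on a ring
with spectral parameters}, arXiv:1602.07921.

\bibitem[D]{D} C.~Defant, \emph{Schubert positivity for the inhomogeneous
TASEP on a ring}, arXiv:2612.35056.

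\bibitem[E]{E} M.~R.~Evans, \emph{Bose--Einstein condensation in disordered
exclusion models and relation to traffic flow}, Europhys. Lett. \textbf{36}
(1996).

\bibitem[FM]{FM} P.~A.~Ferrari and J.~B.~Martin, \emph{Stationary
distributions of multi-type totally asymmetric exclusion processes}, Ann.
Probab. \textbf{35} (2007).

\bibitem[F]{F} D.~A.~Freedman, \emph{On tail probabilities for martingales},
Ann. Probab. \textbf{3} (1975).

\bibitem[HKMRS]{HKMRS} C.~Hoppen, Y.~Kohayakawa, C.~G.~Moreira, B.~R\'ath and
R.~M.~Sampaio, \emph{Limits of permutation sequences}, J. Combin. Theory
Ser. B \textbf{103} (2013).

\bibitem[KW]{KW} D.~Kim and L.~K.~Williams, \emph{Schubert polynomials, the
inhomogeneous TASEP, and evil-avoiding permutations}, arXiv:2106.13378.

\bibitem[KF]{KF} J.~Krug and P.~A.~Ferrari, \emph{Phase transitions in driven
diffusive systems with random rates}, J. Phys. A \textbf{29} (1996).

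\bibitem[L]{L} T.~Lam, \emph{The shape of a random affine Weyl group element
and random core partitions}, Ann. Probab. \textbf{43} (2015).

\bibitem[LW]{LW} T.~Lam and L.~Williams, \emph{A Markov chain on the
symmetric group that is Schubert positive?}, Exp. Math. \textbf{21} (2012).

\bibitem[M]{M} K.~Mallick, \emph{Shocks in the asymmetry exclusion model with
an impurity}, J. Phys. A \textbf{29} (1996).

\bibitem[N]{N} G.~F.~Newell, \emph{A theory of platoon formation in tunnel
traffic}, Oper. Res. \textbf{7} (1959).

\bibitem[V]{V} R.~Vershynin, \emph{High-dimensional probability}, Cambridge
University Press, 2018.

\end{thebibliography}

\end{document}
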